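\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\CPM}{\mathcal{CPM}}
\newcommand{\eps}{\varepsilon}
\newcommand{\btw}[1]{\langle #1\rangle}

\begin{document}

\title{Constant slope without a Markov partition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a countably piecewise monotone interval map is
conjugate to a map of constant slope $\lambda>1$ on a subinterval of the
extended real line. No Markov property is assumed. For a continuous
mixing map, this happens exactly when an explicit countable 0-1 matrix
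has a nonnegative eigenvector with eigenvalue $\lambda$. With two more
conditions on the eigenvector, neither mixing nor continuity is needed.
We also show that the sets of slopes of continuous mixing maps are
precisely the analytic sets with infimum larger than $\sqrt2$, while for
a transitive map of a line or half-line with isolated turning points the
set of slopes is $[e^{h(f)},\infty)$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A map of constant slope stretches all of its laps by one and the same
factor. To conjugate an interval map to such a map is therefore to find
a way of measuring length that turns its combinatorics into uniform
expansion.

With finitely many laps this can be done in great generality.
Parry~\cite{Pa} found such a conjugacy for every transitive piecewise
monotone map $f$, with slope $e^{h(f)}$, where $h(f)$ is the topological
entropy. Milnor and Thurston~\cite{MT} obtained a monotone semiconjugacy
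assuming only that $h(f)>0$.

With countably many laps there may be no admissible slope, or many, and
the conjugate map may need an interval of infinite length. On a bounded
interval, Bobok~\cite{Bo} characterized the slopes of a Markov map by
summable eigenvectors of its transition matrix. Misiurewicz and
Roth~\cite{MR1} gave a criterion for non-Markov maps, again on a bounded
interval, in which the unknown is a nonatomic probability measure. Bobok
and Bruin asked which countably piecewise monotone maps are conjugate to
constant slope maps on the extended real line (see the introduction
of~\cite{MR2}). Misiurewicz and Roth~\cite{MR2} settled the case of maps
that are continuous, mixing and Markov: any nonnegative eigenvector will
do, summable or not. They showed by examples that this fails if either
continuity or mixing is dropped. Their method was carried over to Markov
maps of tame graphs in~\cite{BBPRV}, and the relation to the Vere-Jones
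classification of Markov maps is studied in~\cite{BB}.

Here we remove the Markov hypothesis. We use Hofbauer's
diagram~\cite{Ho}, built over a partition that is chosen to suit the map.
Theorem~\ref{thm:main} says that for every continuous mixing map the
eigenvector criterion holds for the matrix of this diagram. For a Markov
partition that matrix is the transition matrix, so the theorem
of~\cite{MR2} is a special case. Theorem~\ref{thm:general} answers the
question of Bobok and Bruin for all slopes $\lambda>1$ and all countably
piecewise monotone maps, whether or not they are transitive or
continuous. As in~\cite{Bo,MR2}, an eigenvector prescribes the lengths of
cylinders, and the difficulty is to show that these lengths leave no
atoms. We do this by a short argument with periodic points, which
replaces the half-point analysis of~\cite{MR2}.

We then ask which slopes occur. Theorem~\ref{thm:parry} is a version of
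Parry's theorem for noncompact intervals: if the turning points are
isolated, then the slopes are exactly the numbers $\lambda\geq e^{h(f)}$.
For mixing Markov maps with a row-finite matrix this follows
from~\cite{MR2}, a theorem of Pruitt~\cite{Pr}, and the entropy formula
of~\cite{BB}. Theorem~\ref{thm:analytic} lists all the sets of slopes of
continuous mixing maps. The closest earlier result known to us is due to
Thomsen~\cite{Th}. He constructs strongly connected countable graphs with
countably many exits, each of which carries an eigenvector for a
prescribed interval of eigenvalues.

Sections~\ref{sec:def} and~\ref{sec:main} contain the definitions and the
statements. Theorems~\ref{thm:main} and~\ref{thm:general} are proved in
Sections~\ref{sec:partition} through~\ref{sec:finish},
Theorem~\ref{thm:parry} in Section~\ref{sec:parry}, and
Theorem~\ref{thm:analytic} in Section~\ref{sec:analytic}.

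\section{Definitions and Background}\label{sec:def}

For a closed countable set $P\subset[0,1]$ containing $0$ and $1$, let
$\B(P)$ be the set of components of $[0,1]\setminus P$. These open
intervals are called \emph{$P$-basic}. We call $P$ a \emph{partition set}
for $f:[0,1]\to[0,1]$ if $f$ is continuous and strictly monotone on every
$P$-basic interval. The maps that have a partition set form the class
$\CPM$ of \emph{countably piecewise monotone} maps. They need not be
continuous at points of $P$. A partition set is \emph{Markov} if
$f(P)\subset P$ and, for $I,J\in\B(P)$, the image $f(I)$ contains $J$
whenever it meets $J$. The \emph{transition matrix} then has entry $1$ at
$(I,J)$ if $f(I)\supset J$, and $0$ otherwise. Eigenvectors are always
nonzero and have finite entries, but they need not be summable.

Let $\lambda>1$. A \emph{$\lambda$-model} for $f$ is an increasing
homeomorphism $\psi$ from $[0,1]$ onto a closed subinterval of
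$[-\infty,\infty]$ such that $\psi\circ f\circ\psi^{-1}$ is affine with
slope $\pm\lambda$ on $\psi(I)$ for each $I\in\B(P)$. We write
$\Lambda(f)$ for the set of $\lambda>1$ for which a $\lambda$-model
exists. The formula $\nu((x,y))=\psi(y)-\psi(x)$ identifies
$\lambda$-models, up to translation, with \emph{$\lambda$-lengths}. These
are the nonatomic Borel measures $\nu$ on $[0,1]$ that are positive on
nonempty open sets, finite on compact subsets of $(0,1)$, and satisfy
\begin{equation}\label{eq:conformal}
\nu(f(J))=\lambda\nu(J)
\end{equation}
for every open interval $J$ contained in a $P$-basic interval. Since
countable sets are null, this notion does not depend on $P$. For the same
reason, an arbitrary interval $J$ satisfies
\begin{equation}\label{eq:growth}
\nu(f^n(J))\leq\lambda^n\nu(J),\qquad n\geq0.
\end{equation}

Given a partition set $P$, put
\[
P_n=\bigcup_{i=0}^n f^{-i}(P),\qquad Q=Q(P)=\bigcup_{n\geq0}P_n.
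\]
Each $P_n$ is closed and countable. The elements of $\B(P_n)$ are the
\emph{cylinders of level $n$}. A \emph{thread} is a sequence
$C_0\supset C_1\supset\cdots$ with $C_n\in\B(P_n)$. If $C\in\B(P_n)$,
then $f^n$ maps $C$ homeomorphically onto an open subinterval of a
$P$-basic interval. Let $\D$ be the countable set of all intervals
$f^n(C)$ obtained in this way; it contains $\B(P)$. For $D,D'\in\D$
define
\[
T(D,D')=\begin{cases}1,&\text{if $D'$ is a component of
$f(D)\setminus P$,}\\0,&\text{otherwise.}\end{cases}
\]
The matrix $T=T(f,P)$ describes the \emph{Hofbauer diagram}, and we write
$D\to D'$ when $T(D,D')=1$. For $C\in\B(P_n)$, the assignment
$C'\mapsto f^{n+1}(C')$ is a bijection from the cylinders of level $n+1$
in $C$ to the successors of $f^n(C)$. Thus each thread gives an infinite
path $(f^n(C_n))_{n\geq0}$, and each infinite path is a tail of such a
path. If $P$ is Markov, then $\D=\B(P)$ and $T$ is the transition matrix.

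We say that $P$ is \emph{adapted} to $f$ if the following conditions
hold.
\begin{itemize}
\item[(A1)] $Q$ is dense in $[0,1]$.
\item[(A2)] For each $I\in\B(P)$, both endpoints of $f(I)$ belong to $Q$.
\item[(A3)] Each $I\in\B(P)$ is contained in $f^n(K)$ for some $n\geq0$
and some compact interval $K\subset(0,1)$.
\item[(A4)] (Required only when $f$ is continuous.) If every member of a
thread $(C_n)$ meets $f(P)$, then some $P$-basic interval contains
$f^n(C_n)$ for infinitely many $n$.
\end{itemize}
These conditions restrict the partition rather than the map: we will see
that every transitive map has an adapted partition set.

The map $f$ is \emph{transitive} if for all nonempty open $U,V$ the set
$f^n(U)$ meets $V$ for some $n$, and \emph{mixing} if this holds for all
large $n$. It is \emph{locally eventually onto} if every nonempty open
set has an image $f^n(U)$ equal to $[0,1]$. An \emph{$s$-horseshoe} for a
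map is a family of $s$ nondegenerate compact intervals with disjoint
interiors such that the image of each contains all of them. We use the
following known facts about continuous interval maps.
\begin{itemize}
\item[(F1)] If $f$ is transitive, then its periodic points are dense and
$h(f)>0$~\cite{Ru}. Moreover, $\bigcup_{n\geq0}f^n(U)$ has finite
complement for every nonempty open set $U$~\cite[Lemma~4.3]{MR1}.
\item[(F2)] If $f$ is mixing, then $h(f)>\log\sqrt2$. There are locally
eventually onto maps with finite Markov partitions and entropy
arbitrarily close to $\log\sqrt2$, namely the connect-the-dots maps of
\v{S}tefan cycles of large odd period~\cite{Ru}.
\item[(F3)] If $f^n$ has an $s$-horseshoe, then
$h(f)\geq\frac1n\log s$. If $h(f)>0$, then there are $s_k$-horseshoes for
iterates $f^{n_k}$ with $n_k\to\infty$ and $\frac1{n_k}\log s_k\to h(f)$
(Misiurewicz's theorem, see~\cite[Section~4.3]{ALM}).
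\item[(F4)] If $f$ is piecewise monotone with finitely many pieces,
possibly constant ones, and $h(f)>0$, then there is a nonatomic
probability measure $\nu$ with $\nu(f(A))=e^{h(f)}\nu(A)$ for every
interval $A$ on which $f$ is monotone. This is the theorem of Milnor and
Thurston, in the form given in~\cite[Theorem~A]{AM}.
\end{itemize}

The result that we generalize is the following.

\begin{theorem}\label{thm:MR}
\emph{(Misiurewicz and Roth,~\cite{MR2})} Let $f\in\CPM$ be continuous
and mixing, let $P$ be a Markov partition set, and let $\lambda>1$. Then
$\lambda\in\Lambda(f)$ if and only if the transition matrix has a
nonnegative eigenvector with eigenvalue $\lambda$.
\end{theorem}

\section{Statement of Main Results}\label{sec:main}

For a nonnegative vector $v=(v_D)\in\R^{\D}$ and a number $\lambda>1$,
consider two conditions:
\begin{itemize}
\item[(S)] $\sum_{I\in\B(P),\,I\subset K}v_I<\infty$ for every compact
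interval $K\subset(0,1)$;
\item[(N)] $\lambda^{-n}v_{D_n}\to0$ for every infinite path
$D_0\to D_1\to\cdots$.
\end{itemize}

\begin{theorem}\label{thm:main}
Let $f\in\CPM$ be continuous and transitive. Then $f$ has an adapted
partition set, and every Markov partition set is adapted. Let $P$ be any
adapted partition set, let $T=T(f,P)$, and let $\lambda>1$.
\begin{enumerate}[(a)]
\item If $f$ is mixing, then $\lambda\in\Lambda(f)$ if and only if $T$
has a nonnegative eigenvector with eigenvalue $\lambda$.
\item In general, $\lambda\in\Lambda(f)$ if and only if $T$ has a
nonnegative eigenvector with eigenvalue $\lambda$ that satisfies
\emph{(S)}.
\end{enumerate}
\end{theorem}

The next theorem makes no assumption on the dynamics or on continuity.

\begin{theorem}\label{thm:general}
Let $f\in\CPM$ and $\lambda>1$. If $f$ has no adapted partition set, then
it has no $\lambda$-model. If $P$ is adapted, then the formula
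$v_D=|\psi(D)|$ defines a bijection from the $\lambda$-models $\psi$,
taken up to translation, onto the strictly positive eigenvectors of
$T(f,P)$ with eigenvalue $\lambda$ that satisfy \emph{(S)} and
\emph{(N)}.
\end{theorem}

\begin{remark}
The interval on which the model acts has length $\sum_{I\in\B(P)}v_I$.
Neither condition can be omitted. In the transitive, non-mixing example
of~\cite[Section~12]{MR2} the eigenvector violates~(S), and in the
discontinuous mixing example of~\cite[Section~11]{MR2} it violates~(N).
\end{remark}

Our remaining results describe the set $\Lambda(f)$. For a continuous
transitive map let
\[
X=\bigcup_{n\geq0}f^n\big((0,1)\big).
\]
This is an invariant interval containing $(0,1)$. If $X=[0,1]$ and $f$
has finitely many laps, then Parry's theorem applies. Here is its
counterpart for a noncompact $X$.

\begin{theorem}\label{thm:parry}
Let $f$ be continuous and transitive with $X\neq[0,1]$. Assume that $f$
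has finitely many laps on each compact subinterval of $X$. Then
\[
\Lambda(f)=\{\lambda>1:\log\lambda\geq h(f)\}.
\]
\end{theorem}

This covers, for instance, every transitive lifting of a piecewise
monotone circle map of degree one, extended by fixed points at
$\pm\infty$. The non-Markov examples of~\cite{MR1} are of this kind.

Without a restriction on the turning points the answer is very different.
Recall that a subset of $\R$ is \emph{analytic} if it is empty or a
continuous image of $\N^\N$. Borel sets, and projections of Borel subsets
of Polish spaces, are analytic~\cite{Ke}.

\begin{theorem}\label{thm:analytic}
For a set $\Lambda\subset(1,\infty)$ the following are equivalent.
\begin{enumerate}[(i)]
\item $\Lambda=\Lambda(f)$ for a continuous mixing map $f\in\CPM$.
\item $\Lambda=\Lambda(f)$ for a continuous, locally eventually onto map
$f\in\CPM$ with a Markov partition set.
\item $\Lambda$ is analytic and $\Lambda\subset[\lambda_0,\infty)$ for
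some $\lambda_0>\sqrt2$.
\end{enumerate}
\end{theorem}

In particular, $\Lambda(f)$ need not be a Borel set. So the search for an
eigenvector in Theorem~\ref{thm:main} cannot be replaced by any test that
is Borel in $\lambda$, such as an entropy inequality or the convergence
of countably many generating series.

\section{Choosing the Partition}\label{sec:partition}

\begin{lemma}\label{lem:partition}
Let $f\in\CPM$.
\begin{enumerate}[(i)]
\item If $f$ is transitive, then every partition set satisfies
\emph{(A1)}.
\item If $\Lambda(f)\neq\emptyset$, then some partition set satisfies
\emph{(A1)}.
\item Every partition set satisfying \emph{(A1)} is contained in an
adapted one.
\item If $f$ is transitive, then every Markov partition set is adapted.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $H$ is a component of $[0,1]\setminus\overline Q$. The
map $f$ sends each such component homeomorphically into a component. By
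transitivity there is a least $n\geq1$ with $f^n(H)\subset H$, and
$f^k(H)$ meets $H$ only if $n$ divides $k$. Hence $f^n|_H$ is transitive
and has a dense orbit. But $f^n|_H$ is monotone, so each of its orbits is
a union of two monotone sequences, a contradiction.

(ii) Let $\psi$ be a $\lambda$-model with $\lambda$-length $\nu$, and add
$\psi^{-1}(\Z)$ to a partition set. All basic intervals now have measure
at most $1$. An open interval $J$ disjoint from $Q$ would satisfy
$\lambda^n\nu(J)\leq1$ for all $n$, which is impossible.

(iii) Let $R$ be a partition set satisfying (A1). If $f$ is continuous,
we first enlarge $R$ so that the following holds, where $\omega(p)$ is
the $\omega$-limit set:
\begin{equation}\label{eq:dichotomy}
\text{if $p\in R$ and $\omega(p)\cap R\neq\emptyset$, then
$f^n(p)\in R$ for infinitely many $n$.}
\end{equation}
List as $p_1,p_2,\ldots$ the points $p\in R$ for which $\omega(p)$ meets
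$R$. From the orbit of $p_j$ select a subsequence that converges to a
point of $R$ and stays within $1/j$ of $R$. Let $R'$ be the union of $R$
and these subsequences. For each $\eps>0$ only finitely many new points
are at distance $\eps$ or more from $R$, so $R'$ is closed and countable.
Suppose that $p\in R'$ and $\omega(p)$ meets $R'$. If $\omega(p)$
contains a new point $x$, then it contains $\omega(x)$, which meets $R$.
So $\omega(p)$ meets $R$ in any case. Therefore $p$ lies on the orbit of
some $p_j$, and its orbit visits $R'$ infinitely often. We replace $R$ by
$R'$.

Now let $f$ be continuous or not. In each $R$-basic interval choose an
increasing sequence of points of $Q(R)$, indexed by $\Z$, that converges
to the two endpoints. Let $P$ be the union of $R$ and these sequences. It
is a partition set, and $Q(P)=Q(R)$ because $P\subset Q(R)$. So (A1)
holds. The closure of each $P$-basic interval lies inside an $R$-basic
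interval, which gives (A3) with $n=0$. The endpoints of a $P$-basic
interval belong to $Q(R)\setminus R$, so their images belong to $Q(R)$.
This is (A2).

To check (A4), let $f$ be continuous and let every member of the thread
$(C_n)$ meet $f(P)$. By (A1) the closures of the $C_n$ shrink to a point
$z$, and by compactness $z=f(p)$ with $p\in P$. Each $f^n(z)$ lies in the
closure of a $P$-basic interval, hence outside $R$. Thus $z\notin Q$, and
so $z\in C_n$ for all $n$. Since $p\in Q(R)$, we must have $p\in R$, and
the orbit of $p$ never returns to $R$. By~\eqref{eq:dichotomy}, the
invariant set $\omega(p)$ misses $R$, so it misses $Q(R)\supset P$.
Therefore some $P$-basic interval contains $f^n(z)$, and with it
$f^n(C_n)$, for infinitely many $n$.

(iv) Condition (A1) follows from (i). The endpoints of $f(I)$ lie in $P$,
which gives (A2). No cylinder meets $f(P)\subset P$, so (A4) is vacuous.
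For (A3), take a cylinder $C$ whose closure lies in $(0,1)$. Some image
of $C$ is a $P$-basic interval. By transitivity, a later image meets any
given $I\in\B(P)$, and by the Markov property it contains $I$.
\end{proof}

\section{From Lengths to Eigenvectors and Back}\label{sec:measure}

Throughout this section $P$ is adapted and $\lambda>1$. We begin with the
necessity of our conditions.

\begin{lemma}\label{lem:necessary}
If $\nu$ is a $\lambda$-length, then $v_D=\nu(D)$ is a strictly positive
eigenvector of $T$ with eigenvalue $\lambda$. It satisfies \emph{(S)} and
\emph{(N)}, and it determines $\nu$.
\end{lemma}

\begin{proof}
The entries are positive, and they are finite by (A3)
and~\eqref{eq:growth}. Since $P$ is null,
$\lambda v_D=\nu(f(D))=\sum_{D\to D'}v_{D'}$. Condition (S) holds because
$\nu$ is finite on compact subsets of $(0,1)$. For $C\in\B(P_n)$ we have
$\nu(C)=\lambda^{-n}v_{f^n(C)}$. The members of a thread have finite
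measure and shrink to at most one point, which gives (N). Finally, the
measures of cylinders determine the measures of all intervals with
endpoints in the dense set $Q$.
\end{proof}

For the converse, let $v$ be any nonnegative eigenvector of $T$ with
eigenvalue $\lambda$. Let $\Omega$ be the set of threads, a closed subset
of the product of the discrete spaces $\B(P_n)$. Give $C\in\B(P_n)$ the
weight $\lambda^{-n}v_{f^n(C)}$. The equation $Tv=\lambda v$ says that
this weight is the sum of the weights of the cylinders of level $n+1$ in
$C$. By Kolmogorov's extension theorem, applied within each $P$-basic
interval, there is a Borel measure $\mu$ on $\Omega$ such that the set of
threads with $C_n=C$ has measure $\lambda^{-n}v_{f^n(C)}$.

By (A1), the closures of the members of a thread $\xi$ shrink to a point
$\pi(\xi)$. The map $\pi:\Omega\to[0,1]$ is continuous. It is at most
two-to-one, because a point lies in the closures of at most two cylinders
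of any one level. Put
\[
\nu=\pi_*\mu.
\]
Every point has finite $\nu$-measure. For an open interval $J$, let
$\Omega(J)$ be the set of threads that have a member contained in $J$,
and put $\ell(J)=\mu(\Omega(J))$. Since
$\pi^{-1}(J)\subset\Omega(J)\subset\pi^{-1}(\overline J)$, we have
\begin{equation}\label{eq:sandwich}
\nu(J)\leq\ell(J)\leq\nu(\overline J).
\end{equation}
If the endpoints of $J$ lie in $P_n$, then $\ell(J)$ is the total weight
of the cylinders of level $n$ in $J$.

\begin{lemma}\label{lem:properties}
The objects just defined have the following properties.
\begin{enumerate}[(i)]
\item If $J$ is an open subinterval of a $P$-basic interval with
endpoints in $Q$, then $f(J)$ has endpoints in $Q$, and
$\ell(f(J))=\lambda\ell(J)$.
\item $\ell(D)=v_D$ for every $D\in\D$.
\item \emph{(S)} holds if and only if $\nu$ is finite on compact subsets
of $(0,1)$.
\item \emph{(N)} holds if and only if $\nu$ is nonatomic.
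\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first claim follows from (A2) and the inclusion
$f(Q\setminus P)\subset Q$. Choose $n$ so that the endpoints of $J$ and
of $f(J)$ lie in $P_n$. Since $J\cap P_{n+1}=J\cap f^{-1}(P_n)$, the map
$f$ induces a bijection from the cylinders of level $n+1$ in $J$ to the
cylinders of level $n$ in $f(J)$. This bijection multiplies weights by
$\lambda$.

(ii) Write $D=f^n(C)$ with $C\in\B(P_n)$, and apply (i) $n$ times.

(iii) Let $K\subset(0,1)$ be a compact interval. The set $\pi^{-1}(K)$
contains the disjoint sets $\Omega(I)$ with $I\in\B(P)$, $I\subset K$. It
is covered by these sets and at most two more sets $\Omega(I)$.

(iv) The $\mu$-measure of a thread $(C_n)$ is
$\lim\lambda^{-n}v_{f^n(C_n)}$, and $\pi$ has finite fibers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The first claim follows from Lemma~\ref{lem:partition}~(ii) and~(iii). By
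Lemma~\ref{lem:necessary}, the correspondence is well defined and
injective. Let $v$ be a strictly positive eigenvector satisfying (S) and
(N). Then $\nu$ is nonatomic and finite on compact subsets of $(0,1)$.
By~\eqref{eq:sandwich}, $\nu=\ell$ on open intervals. Every open interval
contains a cylinder, so it has positive measure.
Equation~\eqref{eq:conformal} holds for intervals with endpoints in $Q$
by Lemma~\ref{lem:properties}~(i), and for the others by monotone
convergence. Thus $\nu$ is a $\lambda$-length, and $\nu(D)=v_D$.
\end{proof}

\section{Ruling Out Atoms}\label{sec:atoms}

In this section $f$ is any continuous transitive map of $[0,1]$, and
$\lambda>1$. Write $\btw{x,y}$ for the open interval between $x$ and $y$,
in either order; it is empty if $x=y$. Call a Borel measure $\nu$ on
$[0,1]$ \emph{$\lambda$-Lipschitz} if
\begin{equation}\label{eq:lip}
\nu\btw{f(x),f(y)}\leq\lambda\,\nu\btw{x,y}
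\qquad\text{for all }x,y\in[0,1].
\end{equation}
This inequality can be iterated. Because it involves only open intervals,
$\nu\btw{x,y}$ can be small even when $y$ is an atom. The next proof
rests on this observation.

\begin{lemma}\label{lem:atoms}
Let $\nu$ be $\lambda$-Lipschitz, finite on points, and finite on compact
subsets of $(0,1)$. Then $\inf_{n\geq0}\lambda^{-n}\nu(\{f^n(b)\})=0$ for
every $b\in[0,1]$.
\end{lemma}

\begin{proof}
Write $b_n=f^n(b)$, and suppose that $\nu(\{b_n\})\geq\delta\lambda^n$
for all $n$, where $\delta>0$. Then $b$ is not eventually periodic.
Replacing $b$ by one of its images, we may assume that $b\in(0,1)$. We
have $\nu\btw{q,b}\to0$ as $q\to b$. So by (F1) there is a periodic point
$q$, with orbit in $(0,1)$, such that
\[
\nu\btw{q,b}<\frac{\delta}{2\lambda^2}.
\]
Let $K$ be the convex hull of the orbit of $q$.

For any $n$, the points $b_n,b_{n+1},b_{n+2}$ are distinct and different
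from $q$. Two of them lie on the same side of $q$, so
$b_i\in\btw{q,b_j}$ for some $i,j\in\{n,n+1,n+2\}$. Since
$\btw{q,b_j}\subset K\cup\btw{f^j(q),f^j(b)}$, we get
\[
\delta\lambda^n\leq\nu(\{b_i\})\leq\nu(K)+\lambda^{n+2}\nu\btw{q,b}
\leq\nu(K)+\tfrac12\delta\lambda^n.
\]
This is false for large $n$.
\end{proof}

\begin{lemma}\label{lem:support}
A nonzero, nonatomic, $\lambda$-Lipschitz measure $\nu$ is positive on
every nonempty open interval.
\end{lemma}

\begin{proof}
Suppose that $\nu(J)=0$. Every compact subset of the interior of $f^n(J)$
lies in some $\btw{f^n(x),f^n(y)}$ with $x,y\in J$, so $\nu(f^n(J))=0$.
By (F1), the sets $f^n(J)$ cover all but finitely many points. Hence
$\nu=0$.
\end{proof}

\section{Completing the Proof of Theorem~\ref{thm:main}}\label{sec:finish}

Let $f\in\CPM$ be continuous and transitive, let $P$ be adapted, and let
$v$ be a nonnegative eigenvector of $T$ with eigenvalue $\lambda>1$. We
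keep the notation $\mu,\nu,\ell$ of Section~\ref{sec:measure}. The
following lemma is the only place where (A4) is used.

\begin{lemma}\label{lem:lip}
The measure $\nu$ is $\lambda$-Lipschitz.
\end{lemma}

\begin{proof}
Call a thread \emph{exceptional} if all its members meet $f(P)$. The map
$\pi$ sends such threads into the countable compact set $f(P)$, so there
are only countably many of them. If $(C_n)$ is exceptional, then (A4) and
Lemma~\ref{lem:properties}~(ii) give $I\in\B(P)$ with
$v_{f^n(C_n)}\leq v_I$ for infinitely many $n$. So this thread has
measure zero, and the set of exceptional threads is $\mu$-null.

Let $x<y$ and $f(x)\neq f(y)$. Among the cylinders that lie in
$\btw{f(x),f(y)}$ and miss $f(P)$, let $\mathcal C$ be the family of the
maximal ones. They are pairwise disjoint. Every nonexceptional thread in
$\Omega(\btw{f(x),f(y)})$ belongs to $\Omega(C)$ for some
$C\in\mathcal C$.

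Let $C\in\mathcal C$ have level $n$. By the intermediate value theorem
there is an open interval $C'\subset(x,y)$ with $f(C')=C$ whose endpoints
are mapped to those of $C$. As $C$ misses $f(P)$ and $P_n$, the interval
$C'$ misses $P\cup f^{-1}(P_n)=P_{n+1}$, while its endpoints lie in
$P_{n+1}$. So $C'$ is a cylinder, and $\ell(C)=\lambda\ell(C')$. The
intervals $C'$ are pairwise disjoint. Using~\eqref{eq:sandwich}, we
obtain
\[
\nu\btw{f(x),f(y)}\leq\sum_{C\in\mathcal C}\ell(C)
=\lambda\sum_{C\in\mathcal C}\ell(C')\leq\lambda\,\nu([x,y]).
\]
Apply this to points $x_k\searrow x$ and $y_k\nearrow y$ of $(x,y)$. Each
compact subset of $\btw{f(x),f(y)}$ lies in $\btw{f(x_k),f(y_k)}$ for
large $k$, and~\eqref{eq:lip} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The claims about partition sets are contained in
Lemma~\ref{lem:partition}, and necessity is Lemma~\ref{lem:necessary}. By
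Theorem~\ref{thm:general}, it remains to prove two things: that (S)
implies (N) and the strict positivity of $v$, and that mixing implies
(S).

Assume (S). Suppose that a thread $(C_n)$ has measure $\delta>0$, and let
$b$ be its image under $\pi$. Fix $k$. For $n\geq k$,
Lemma~\ref{lem:properties}~(i) gives
\[
\infty>\ell(f^k(C_n))=\lambda^k\ell(C_n)\geq\lambda^k\delta.
\]
The sets $\Omega(f^k(C_n))$ decrease with $n$. By the continuity of $f$,
their intersection lies in $\pi^{-1}(f^k(b))$. Hence
$\nu(\{f^k(b)\})\geq\lambda^k\delta$ for all $k$. In view of
Lemmas~\ref{lem:properties}~(iii) and~\ref{lem:lip}, this contradicts
Lemma~\ref{lem:atoms}. So $\nu$ is nonatomic and (N) holds. Now
$v_D=\nu(D)$, so $\nu\neq0$, and Lemma~\ref{lem:support} shows that every
$v_D$ is positive.

Finally, assume that $f$ is mixing. Let $K\subset(0,1)$ be a compact
interval and let $I\in\B(P)$. There are $n$ and $x,y\in I$ such that
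$K\subset\btw{f^n(x),f^n(y)}$. By Lemma~\ref{lem:lip},
$\nu(K)\leq\lambda^n\nu(I)\leq\lambda^nv_I<\infty$. This proves (S).
\end{proof}

\section{A Half-Line of Slopes}\label{sec:parry}

We turn to Theorem~\ref{thm:parry}. One inclusion holds in general.

\begin{lemma}\label{lem:entropy}
If $f\in\CPM$ is continuous and $\lambda\in\Lambda(f)$, then
$h(f)\leq\log\lambda$.
\end{lemma}

\begin{proof}
Let $\nu$ be a $\lambda$-length. From an $s$-horseshoe for $f^n$, $s>2$,
discard the leftmost and the rightmost interval. The remaining ones lie
in $(0,1)$ and have finite positive measure. If $A$ has the least measure
among them, then $(s-2)\nu(A)\leq\nu(f^n(A))\leq\lambda^n\nu(A)$. Now
apply (F3).
\end{proof}

For the rest of the section, $f$ satisfies the hypotheses of
Theorem~\ref{thm:parry}. Its turning points, together with $0$ and $1$,
form a partition set. Let $J$ be the convex hull of a periodic orbit in
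$(0,1)$ of period larger than $1$, and put $K_n=f^n(J)$. Since
$f(J)\supset J$, these compact intervals increase. Their union is an
invariant dense subinterval of $X$, so it equals $X$. In particular,
every compact subset of $X$ lies in some $K_n$.

\begin{lemma}\label{lem:limit}
Let $\lambda_k\to\lambda\in(1,\infty)$. Let $\nu_k$ be Borel measures on
$X$, finite on compact sets, with $\nu_k(J)=1$. Assume that for each $n$
and all large $k$,
\begin{equation}\label{eq:approx}
\nu_k(f(A))=\lambda_k\nu_k(A)
\end{equation}
for every interval $A\subset K_n$, possibly degenerate, on which $f$ is
monotone. Then $\lambda\in\Lambda(f)$.
\end{lemma}

\begin{proof}
Let $A\subset X$ be a compact interval. Cutting it into finitely many
disjoint intervals of monotonicity, we get
$\nu_k(f(A))\leq\lambda_k\nu_k(A)$ for large $k$. In particular,
$\nu_k(K_n)\leq\lambda_k^n$ for large $k$. So we may assume that $\nu_k$
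converges vaguely on $X$ to a measure $\nu$ that is finite on compact
subsets of $X$. We extend $\nu$ by zero to $[0,1]$. Recall that
$\nu(O)\leq\liminf\nu_k(O)$ for $O$ open in $X$, and
$\nu(K)\geq\limsup\nu_k(K)$ for compact $K\subset X$. Thus $\nu(J)\geq1$,
and $\nu\btw{f(x),f(y)}\leq\lambda\nu([x,y])$ for $0<x<y<1$. As at the
end of the proof of Lemma~\ref{lem:lip}, it follows that $\nu$ is
$\lambda$-Lipschitz.

Fix $b\in X$ and $n\geq0$. A small compact interval $A$ that is a
neighborhood of $b$ in $X$ is the union of at most two intervals on which
$f^n$ is monotone. One of them carries at least half of $\nu_k(A)$, so
$\nu_k(f^n(A))\geq\frac12\lambda_k^n\nu_k(A)$ for large $k$. In the
limit, $\nu(f^n(A))\geq\frac12\lambda^n\nu(\{b\})$. Shrinking $A$ to $b$,
we get
\[
\nu(\{f^n(b)\})\geq\tfrac12\lambda^n\nu(\{b\}).
\]
By Lemma~\ref{lem:atoms}, $\nu$ is nonatomic. Therefore
$\nu_k(A)\to\nu(A)$ for every compact interval $A\subset X$,
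and~\eqref{eq:approx} yields~\eqref{eq:conformal}. By
Lemma~\ref{lem:support}, $\nu$ is a $\lambda$-length.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parry}]
By Lemma~\ref{lem:entropy}, we may assume that $\lambda_*=e^{h(f)}$ is
finite, and we must show that $[\lambda_*,\infty)\subset\Lambda(f)$. Note
that $\lambda_*>1$ by (F1).

First we treat $\lambda_*$ itself. Let $f_k:K_k\to K_k$ be the map $f$
followed by the nearest point retraction onto $K_k$. It is piecewise
monotone and agrees with $f$ on $K_{k-1}$. For an interval
$A\subset K_k$, induction shows that $f_k^n(A)$ is either a point or a
subset of $f^n(A)$. So every horseshoe for $f_k^n$ is a horseshoe for
$f^n$. Conversely, a horseshoe for $f^n$ with its two outer intervals
discarded is a horseshoe for $f_k^n$ when $k$ is large. By (F3),
$\lambda_k=e^{h(f_k)}\to\lambda_*$. For large $k$, let $\nu_k$ be the
measure that (F4) provides for $f_k$. It satisfies~\eqref{eq:approx} on
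$K_{k-1}$, so $1=\nu_k(K_k)\leq\lambda_k^k\nu_k(J)$. We may therefore
rescale it to have $\nu_k(J)=1$. By Lemma~\ref{lem:limit}, there is a
$\lambda_*$-length $\nu_*$.

Now let $\lambda>\lambda_*$. We imitate the construction of harmonic
functions from Green functions used in~\cite{Pr}; for related sums over
preimages, see~\cite{BR}. For $y\in(0,1)$ define a measure on $X$ by
\[
G_y(A)=\sum_{n\geq0}\lambda^{-n}\,\#\big(A\cap f^{-n}(y)\big).
\]
Summing over the laps of $f^n$ in $K_j$, we get
\[
\int\#\big(K_j\cap f^{-n}(y)\big)\,d\nu_*(y)=\lambda_*^n\nu_*(K_j),
\]
and $\nu_*(K_j)$ is finite by~\eqref{eq:growth}. Hence $G_y$ is finite on
all compact subsets of $X$ for $\nu_*$-almost every $y$, and so for a
dense set of $y$. Choose such points $y_k$ converging to an endpoint of
$[0,1]$ that is not in $X$. We have $G_{y_k}(J)>0$, since $y_k$ lies in
some $f^n(J)$. If $f$ is injective on $A$ and $y\notin A$, then
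$G_y(f(A))=\lambda G_y(A)$. As $y_k$ leaves every $K_n$,
Lemma~\ref{lem:limit} applies to $\nu_k=G_{y_k}/G_{y_k}(J)$ with
$\lambda_k=\lambda$.
\end{proof}

\section{Prescribing the Slopes}\label{sec:analytic}

We finish with the proof of Theorem~\ref{thm:analytic}. Clearly (ii)
implies (i). Assume (i). By Theorem~\ref{thm:main}, $\Lambda(f)$ is the
projection of the Borel set
\[
\{(\lambda,v)\in(1,\infty)\times[0,\infty)^{\D}:Tv=\lambda v,\ v\neq0\},
\]
so it is analytic. Together with Lemma~\ref{lem:entropy} and (F2), this
gives (iii).

It remains to deduce (ii) from (iii). The empty set is realized
in~\cite[Section~10]{MR2}, so let $\Lambda\subset[\lambda_0,\infty)$ be
nonempty and analytic, with $\lambda_0>\sqrt2$. We will code $\Lambda$ by
the branches of a tree, and build this tree into a finite Markov map by
means of window perturbations (compare~\cite{BB}). An eigenvector will
then amount to a flow to infinity through the tree, and each branch will
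be able to carry a flow for just one value of $\lambda$.

\subsection*{The tree}
Let $\Phi:\N^\N\to\Lambda$ be continuous and onto, and fix a complete
metric on $\N^\N$. The root of the tree is the set $\N^\N$. The children
of a node of depth $n-1$ are the members of a countable partition of that
node into nonempty clopen sets, which, like their images under $\Phi$,
have diameter at most $2^{-n}$. Number the nodes $0,1,2,\ldots$ so that
$0$ is the root and the parent $i^-$ of each node $i\geq1$ is smaller
than $i$. Write $|i|$ for the depth of $i$. For $i\geq1$, let
$[\alpha_i,\beta_i]$ be the closed convex hull of the image of the node
under $\Phi$. Along each infinite branch these intervals shrink to a
point, which we call the \emph{value} of the branch. The set of values is
exactly $\Lambda$.

\subsection*{The windows}
By (F2) and Parry's theorem, there is a locally eventually onto map $f_0$
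of $[0,1]$ with a finite Markov partition set $P^0$ and constant slope
$\lambda_1\in(1,\lambda_0)$. Fix $I\in\B(P^0)$. The transition graph is
strongly connected and is not a single cycle, so it has two different
first return loops at $I$, of lengths $p$ and $q$, say. They determine
affine contractions $a,b:\overline I\to\overline I$, which are inverse
branches of $f_0^p$ and $f_0^q$. The intervals $a(I)$ and $b(I)$ are
disjoint, and their images stay outside $I$ until times $p$ and $q$
respectively. For $k,m\geq0$ put
\[
A_k=a^kb(I),\qquad U_{k,m}=a^kb(A_m)\subset A_k.
\]
The $A_k$ are pairwise disjoint, and so are the $U_{k,m}$. The map
$f_0^p$ sends $A_k$ onto $A_{k-1}$ and $U_{k,m}$ onto $U_{k-1,m}$ when
$k\geq1$. The map $f_0^q$ sends $A_0$ onto $I$ and $U_{0,m}$ onto $A_m$.

Let $F$ be the closure of the set of endpoints of $I$, of the $A_k$ and
of the $U_{k,m}$. Taking the closure adds only the fixed point $z$ of $a$
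and the points $a^kb(z)$, so $F$ is countable. Moreover,
$F\subset\partial I\cup a(F)\cup b(F)$. Hence
\[
P=P^0\cup\bigcup_{0\leq j<\max\{p,q\}}f_0^j(F)
\]
is a Markov partition set for $f_0$. Since $P\cap I\subset F$, each
$U_{k,m}$ is $P$-basic. Let $T_0$ be the transition matrix of $f_0$ with
respect to $P$, and let $\|\cdot\|$ denote the $\ell^1$ norm.

A point of $I'\in\B(P^0)$ has at most $\lambda_1^n/|I'|$ preimages under
$f_0^n$, because they lie in disjoint intervals of length
$\lambda_1^{-n}|I'|$. So the column sums of $T_0^n$ are bounded by a
constant times $\lambda_1^n$. Consequently there is $\Gamma<\infty$ such
that, as operators on $\ell^1$,
\begin{equation}\label{eq:green}
G=\sum_{n\geq0}\lambda^{-n}T_0^n\quad\text{satisfies}\quad
\|G\|\leq\Gamma-1\quad\text{for all }\lambda\geq\lambda_0.
\end{equation}

We will select some of the $U_{k,m}$ as \emph{windows}, at most one for
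each $m$, and give each window $U$ a positive even number $N_U$. For the
other $P$-basic intervals put $N_U=0$. Define $f$ by replacing $f_0$ on
each window $U$ with a zigzag that has the same endpoint values and
$N_U+1$ affine laps, each mapped onto $f_0(U)$. The lengths of the
windows tend to zero, so $f$ is continuous. Adding the new turning points
to $P$ gives a Markov partition set for $f$.

The map $f$ is locally eventually onto. Indeed, all its slopes are at
least $\lambda_1$ in absolute value, so every open interval contains the
closure of a cylinder. Some image of it therefore contains the closure of
a $P$-basic interval. A closed interval with endpoints in $P$ has the
same image under $f$ as under $f_0$, and this image again has endpoints
in $P$. Since $f_0$ is locally eventually onto, so is $f$. It follows
that each row of the transition matrix of $f$ becomes strictly positive
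in some power of the matrix. So every nonnegative eigenvector is strictly
positive and summable.

All laps of a window have the same entry in an eigenvector. Adding up
these entries and using Theorem~\ref{thm:main}, we see that
$\lambda\in\Lambda(f)$ if and only if there are nonnegative summable
vectors $v\neq0$ and $w$, indexed by $\B(P)$, with
\begin{equation}\label{eq:vw}
v=\lambda^{-1}T_0v+w,\qquad w_U=N_U\lambda^{-1}(T_0v)_U
\quad(U\in\B(P)).
\end{equation}
In that case $v$ is strictly positive. For an interval $A$ with endpoints
in $P$, let $v(A)$ and $w(A)$ be the sums of the entries over the
$P$-basic intervals in $A$. Suppose that $w$ vanishes off the windows and
that the first equation in~\eqref{eq:vw} holds. Then
$v(A)=\lambda^{-1}v(f_0(A))+w(A)$ whenever $f_0$ is monotone on $A$.
Following $A_m$ until it covers $I$, we obtain
\begin{equation}\label{eq:Am}
v(A_m)=\lambda^{-pm-q}v(I)+\sum_{k=0}^m\lambda^{-p(m-k)}w(A_k).
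\end{equation}
A window $U=U_{k,m}$ meets no other window before it covers $A_m$. So the
second equation in~\eqref{eq:vw} becomes
\begin{equation}\label{eq:window}
w_U=N_U\lambda^{-pk-q}v(A_m)\qquad\text{for each window }U=U_{k,m}.
\end{equation}

\subsection*{The parameters}
Fix numbers $1<\rho_i<\lambda_0$ with $\rho_i\to\lambda_0$. Put
$k_0=m_0=0$, $\Delta_0=0$ and $M_0=H_0=1$. For $i=1,2,\ldots$ we make the
following choices, in this order.
\begin{enumerate}[(1)]
\item Let $d_i=pk_{i^-}+q$, and choose an even $N_i$ with
$2\beta_i^{d_i}\leq N_i\leq4\beta_i^{d_i}$. Put
$\Delta_i=\Delta_{i^-}+d_i$ and $M_i=M_{i^-}N_i$. Note that
$M_i\geq2^{|i|}$.
\item Choose an integer $e_i\geq1$ with $r_i=pe_i+q-\Delta_i\geq|i|^2$.
Then choose an even $N_i'$ with
\[
2^{-|i|}\leq N_i'\alpha_i^{-r_i}/M_i\leq2^{1-|i|}.
\]
This is possible because $2^{-|i|}M_i\alpha_i^{r_i}\geq1$. Put
$H_i=H_{i^-}(1+N_i+N_i')$.
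\item Choose an integer $k_i>m_{i-1}$ with
$H_i\Gamma\lambda_0^{-p(k_i-k_{i-1})}\leq2^{-i-2}$.
\item Choose an integer $m_i>k_i+e_i$ and an even $N_i''$ with
\[
N_i''\geq i\rho_i^{pm_i},\qquad
N_i''\,\Gamma\lambda_0^{-p(m_i-k_i)}\leq2^{-i-2}.
\]
This is possible for large $m_i$ because $\rho_i<\lambda_0$.
\end{enumerate}
The windows are
\[
U_i=U_{k_{i^-},k_i},\qquad V_i=U_{0,k_i+e_i},\qquad Z_i=U_{0,m_i}
\qquad(i\geq1),
\]
with the numbers $N_i$, $N_i'$ and $N_i''$ respectively. Their second
indices are all different, as required. Only the intervals $A_{k_i}$,
$i\geq0$, contain windows. For $i\geq1$ we have
\[
w(A_{k_i})=W_i:=\sum_{j:\,j^-=i}w_{U_j}.
\]

The windows $Z_i$ exclude all $\lambda<\lambda_0$. Indeed,
\eqref{eq:Am} and~\eqref{eq:window} give
$w_{Z_i}\geq i(\rho_i/\lambda)^{pm_i}\lambda^{-2q}v(I)$, which is
unbounded for such $\lambda$. From now on we fix $\lambda\geq\lambda_0$.

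\subsection*{Reduction to the tree}
By~\eqref{eq:green}, the first equation in~\eqref{eq:vw} is equivalent to
$v=Gw$. Substitute this into~\eqref{eq:Am} and~\eqref{eq:window}. We find
that $\lambda\in\Lambda(f)$ if and only if there is a nonzero,
nonnegative, summable vector $w$, indexed by the windows, with
\begin{equation}\label{eq:BE}
w=Bw+Ew.
\end{equation}
Here the nonnegative matrix $B$ is given by
\[
(Bw)_{U_i}=N_i\lambda^{-d_i}W_i,\qquad
(Bw)_{V_i}=N_i'\lambda^{-pe_i-q}W_i,\qquad (Bw)_{Z_i}=0,
\]
and the nonnegative matrix $E$ collects all the other terms. We have
$v(I)+\sum_kw(A_k)\leq\Gamma\|w\|$. So with
$\eps_i=\Gamma\lambda_0^{-p(k_i-k_{i-1})}$, for $w\geq0$,
\[
(Ew)_{U_i}\leq N_i\eps_i\|w\|,\qquad
(Ew)_{V_i}\leq N_i'\eps_i\|w\|,\qquad
(Ew)_{Z_i}\leq2^{-i-2}\|w\|.
\]

Let $\mathbf 1_U$ denote the unit vector at the window $U$. The matrix
$B$ annihilates $\mathbf 1_{V_i}$ and $\mathbf 1_{Z_i}$, and also
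$\mathbf 1_{U_i}$ if $i^-=0$. If $i^-=j\geq1$, then
$B\mathbf 1_{U_i}\leq N_j\mathbf 1_{U_j}+N_j'\mathbf 1_{V_j}$. By
induction on the depth,
$\sum_{n\geq0}\|B^n\mathbf 1_{U_i}\|\leq H_{i^-}$. Therefore the matrix
$L=\sum_{n\geq0}B^nE$ satisfies
\[
\|Lw\|\leq\sum_{i\geq1}\big(H_i\eps_i+2^{-i-2}\big)\|w\|
\leq\tfrac12\|w\|\qquad(w\geq0).
\]
Note also that $L=E+BL$.

If $w$ solves~\eqref{eq:BE}, then $w\geq\sum_{j<n}B^jEw$ for all $n$. So
$u=w-Lw$ is nonnegative, summable and nonzero, and
$Bu=(w-Ew)-(Lw-Ew)=u$. Conversely, let $u=Bu$ be nonnegative, summable
and nonzero. Then $w=\sum_{n\geq0}L^nu$ is summable, and
$Bw+Ew=u+BLw+Ew=u+Lw=w$. Thus $\lambda\in\Lambda(f)$ if and only if $B$
has a nonzero, nonnegative, summable fixed vector.

\subsection*{Flows}
Put
\[
\Pi_i=M_i\lambda^{-\Delta_i},\qquad c_i=N_i'\lambda^{-r_i}/M_i,\qquad
\phi_i=\Pi_{i^-}u_{U_i}.
\]
The equation $Bu=u$ reads
\[
\phi_i=\sum_{j:\,j^-=i}\phi_j,\qquad u_{V_i}=c_i\phi_i,\qquad
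u_{Z_i}=0\qquad(i\geq1).
\]
By Kolmogorov's theorem, its nonnegative solutions correspond to measures
$\eta$ on the space of infinite branches that give finite mass $\phi_i$
to the branches through $i$. For a branch $\xi=(0,i_1,i_2,\ldots)$ let
\[
\sigma(\xi)=\sum_{n\geq1}\Big(\frac1{\Pi_{i_n^-}}+c_{i_n}\Big).
\]
Then $\|u\|=\int\sigma\,d\eta$. So a nonzero summable solution exists if
and only if $\sigma(\xi)<\infty$ for some branch $\xi$; in that case we
may take for $\eta$ the point mass at $\xi$.

Let $\lambda_\xi$ be the value of $\xi$. There are three cases.

If $\lambda=\lambda_\xi$, then $\alpha_{i_n}\leq\lambda\leq\beta_{i_n}$
for all $n$. By (1) and (2), $\Pi_{i_n}\geq2^n$ and
$c_{i_n}\leq2^{1-n}$, so $\sigma(\xi)<\infty$.

If $\lambda>\lambda_\xi$, then $\beta_{i_n}/\lambda$ tends to a limit
smaller than $1$, while $d_{i_n}\to\infty$. Hence
$\Pi_{i_n}/\Pi_{i_n^-}\leq4(\beta_{i_n}/\lambda)^{d_{i_n}}\to0$. So
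$\Pi_{i_n}\to0$ and $\sigma(\xi)=\infty$.

If $\lambda<\lambda_\xi$, then $\alpha_{i_n}/\lambda\geq\theta$ for some
$\theta>1$ and all large $n$. Hence
$c_{i_n}\geq2^{-n}\theta^{n^2}\to\infty$, and again $\sigma(\xi)=\infty$.

We conclude that $\lambda\in\Lambda(f)$ exactly when $\lambda$ is the
value of a branch. Thus $\Lambda(f)=\Lambda$, and
Theorem~\ref{thm:analytic} is proved.\qed

\end{document}
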